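\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,booktabs,enumitem}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[hidelinks]{hyperref}
\setlist{nosep}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}
\newcommand{\E}{\mathbb E}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\title{Channel interconversion up to a constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to an additive constant, how many uses of one channel can be simulated from $n$ uses of another by a non-signalling superchannel. The result holds for every pair of finite channels with positive capacities and for every fixed error. Oufkir and Berta obtained the $\sqrt n$ term, with an $O(\log n)$ remainder, when all capacity-achieving dispersions are positive. We remove this assumption and resolve the remainder. If the resource has some positive dispersion, the coefficient of $\log n$ takes one of exactly seven values. It is not the difference of a coding term and a simulation term. If the resource has zero dispersion, the expansion is governed by its R\'enyi capacities and can contain a term of order $n^{1/3}(\log n)^{2/3}$. The proof combines a converse with a randomized threshold and a quantile coupling that needs no auxiliary communication.
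\end{abstract}

\section{Introduction}
\noindent\textbf{AI disclaimer.} {\it This manuscript and its proofs were produced by an AI system.}

\medskip
Channel interconversion asks how many uses of a target channel $W$ can be reproduced from $n$ uses of a resource channel $T$. It becomes channel coding when $W$ is noiseless and channel simulation when $T$ is noiseless. Let $m^*(n,\epsilon)$ be the largest target length attainable with non-signalling (NS) assistance, at total variation error at most $\epsilon$ on every input. Oufkir and Berta \cite[Theorems~1.1 and~A.1]{OB} proved
\begin{equation}\label{eq:OB}
 C_W\,m^*(n,\epsilon)=nC_T+d_\epsilon\sqrt n+O(\ln n)
\end{equation}
when both channels have positive capacity and positive minimum dispersion. They left open the third-order term and the case of general channels with zero dispersion. We answer both questions.

\subsection{Overview of main results}
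Throughout, alphabets are finite, logarithms are natural, $C_T,C_W>0$, and $0<\epsilon<1$ is fixed. Put $r=C_T/C_W$ and $\xi_p=\Phi^{-1}(p)$, where $\Phi$ is the standard normal distribution function and $\phi$ is its density. Let $V_p(K)=V_{\min}(K)$ for $p\le1/2$ and $V_p(K)=V_{\max}(K)$ for $p>1/2$.

\begin{theorem}[Third-order channel interconversion]\label{thm:main}
Suppose $V_{\max}(T)>0$, and let $W$ be arbitrary. Then
\begin{equation}
 C_W\,m^*(n,\epsilon)=nC_T+d_\epsilon\sqrt n+\kappa\ln n+O(1),
\end{equation}
where
\begin{equation}\label{eq:d}
 d_\epsilon=\inf_{\epsilon<\eta<1}
 \Bigl\{\sqrt{V_\eta(T)}\,\xi_\eta-\sqrt{rV_{\eta-\epsilon}(W)}\,\xi_{\eta-\epsilon}\Bigr\}
\end{equation}
and $\kappa\in\{0,\pm\frac18,\pm\frac14,\pm\frac12\}$ is given by \eqref{eq:kappa}. If each channel has a single positive dispersion, then
\begin{equation}\label{eq:simple}
 \kappa=\min\bigl\{\rho_T-\rho_W,\ [\rho_T-\tfrac14]_+\bigr\}.
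\end{equation}
\end{theorem}

The exponent $\rho_K\in\{0,\frac14,\frac12\}$ is defined in Section~\ref{sec:flat}. It measures how far the information density can fluctuate once the output is known. It equals $0$ for a binary erasure channel (BEC) and $\frac12$ for a binary symmetric channel (BSC). This gives the following values of $\kappa$.
\begin{center}
\begin{tabular}{lcc}
\toprule
 & target BEC & target BSC\\
\midrule
resource BEC & $0$ & $-1/2$\\
resource BSC & $+1/4$ & $0$\\
\bottomrule
\end{tabular}
\end{center}
All seven values occur (Section~\ref{sec:example}). Formula \eqref{eq:d} also replaces the optimization over mixtures of dispersions in \cite[Theorem~A.1]{OB} by a one-dimensional minimization.

For the remaining resources, let $C_{1+\theta}(K)$ be the R\'enyi capacity of order $1+\theta$, and define
\begin{align}
 \Theta_K(k,p)&=\begin{cases}
 \sqrt{kV_p(K)}\,\xi_p,&V_{\max}(K)>0,\\[1mm]
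 \displaystyle\inf_{\theta>0}\Bigl\{k\bigl(C_{1+\theta}(K)-C_K\bigr)+\frac{[\xi_p]_+^2}{2\theta}\Bigr\},&V_{\max}(K)=0,
 \end{cases}\label{eq:Theta}\\
 G_n&=\inf_{\epsilon<\eta<1}\{\Theta_T(n,\eta)-\Theta_W(rn,\eta-\epsilon)\}.
\end{align}
A channel is \emph{exotic} \cite{PPV} if $V_{\max}=0$, but some letter whose divergence from the optimal output law equals the capacity has positive information variance. The indicator $\chi_W$ below is defined together with $\rho_W$ in Section~\ref{sec:flat}.

\begin{theorem}[Zero-dispersion resources]\label{thm:zero}
Suppose $V_{\max}(T)=0$, and let $W$ be arbitrary. Put $V=V_{1-\epsilon}(W)$. Let $\theta_n=(n^{-1}\ln n)^{1/3}$ if $T$ is exotic and $\theta_n=1$ otherwise. Then
\begin{equation}
 C_W\,m^*(n,\epsilon)=nC_T+G_n+R_n+O(1).
\end{equation}
If $V>0$, then $R_n=\ln(\sqrt n/\ell_n)$, where
\[
 \ell_n=\begin{cases}
 \sqrt{n\theta_n},&\epsilon=\frac12\text{ and }\chi_W(V)=1,\\
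 \max\{n^{\rho_W(V)},\theta_n^{-1/2}\},&\text{otherwise.}
 \end{cases}
\]
If $V=0$, then $R_n=\frac13\ln n$ for exotic $T$ and $\epsilon>\frac12$, $R_n=\frac14\ln n$ for exotic $T$ and $\epsilon=\frac12$, and $R_n=0$ otherwise.
\end{theorem}

The proof shows that $G_n=d_\epsilon\sqrt n+O(n^{1/3}(\ln n)^{2/3})$. Hence \eqref{eq:d} is the second-order coefficient for all pairs. This remainder is attained: if $T$ is exotic and $V>0$, then
\begin{equation}\label{eq:anomaly}
 G_n-d_\epsilon\sqrt n\sim\tfrac34(36\Gamma_T)^{-1/3}\,n^{1/3}(\ln n)^{2/3},
\end{equation}
with $\Gamma_T>0$ defined in \eqref{eq:Gamma}. Thus \eqref{eq:OB} is false without an assumption on the dispersions.

\subsection{Relation to state dichotomies}
A state dichotomy comes with a prescribed reference law, and its conversion is decided by testing curves \cite{Renes,LB}. For channels, the protocol determines the target reference. This freedom leaves the second-order term unchanged, but it matters at third order.

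Here is the intuition for the BSC-to-BEC entry. The two Gaussian quantile curves touch quadratically, so they are within $O(1)$ of each other over a window of $n^{1/4}$ information levels. The information density of a BEC is a function of its output. The target reference can therefore be concentrated on this window instead of being spread over $\sqrt n$ levels. This saves $\frac14\ln n$. The reverse conversion loses $\frac12\ln n$, so $\kappa$ cannot have the form $f(T)-f(W)$.

\subsection{From quantile comparisons to channel protocols}
\paragraph{Converse.}
We bound the probability that the resource information is below one threshold while the target information is above another. Fixed thresholds give the first term of \eqref{eq:simple}. Adding the same random shift to both thresholds gives the second.

\paragraph{Achievability.}
The protocol of \cite{OB} spends $O(\ln n)$ resource uses on auxiliary messages, which is too costly here. We couple slices of the two information spectra directly, separately for each target word. All these couplings fit under one receiver marginal. When $\rho_T=\rho_W=0$, we let this marginal depend on the resource output.

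\subsection{Related work and proof ingredients}
Besides \eqref{eq:OB}, the paper \cite{OB} gives exact finite-blocklength formulas for additive channels and for BEC-to-BSC conversion. It also treats additive channels with zero dispersion.

Third-order terms have been studied when one channel is noiseless. For coding, the value $\frac12\ln n$ is due to Polyanskiy \cite{Pthesis} and Tomamichel and Tan \cite{TT}. Altu\u g and Wagner \cite{AW} showed that this term is absent for symmetric singular channels. Baghali Khanian et al.\ \cite{BHLSS} removed the symmetry assumption. They also proved the coding expansion for exotic channels, with logarithmic coefficients $0,\frac14,\frac13$, and credit its classical average-error case to Fang and Song. Our case $V=0$ reduces to that expansion for a noiseless target, and \eqref{eq:Gamma} is their quadratic program. For simulation of symmetric channels, Lungu, Wagner and Kontoyiannis \cite{LWK} found the logarithmic term, refining Cao et al.\ \cite{Cao}. We are not aware of an earlier third-order expansion for general noisy pairs.

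Our use of the NS constraints in the converse follows Oufkir, Yao and Berta \cite[Lemma~24]{OYB}. Slicing of spectra is familiar from state conversion \cite{CTK}. Anti-concentration conditional on the output comes from \cite{Pthesis}. Our reference measures adapt the Gaussian weighting of \cite{TT} and the non-product references of \cite{Psaddle,AW}. Lemma~\ref{lem:tail} is a form of the Bahadur--Rao argument \cite{BR}; related estimates appear in \cite{Tal,GHT,FGL}.

\subsection{Conclusion and further questions}
The two theorems give the fixed-error NS conversion length to within a bounded number of target uses, with no dispersion assumption. We do not identify the bounded term, and our estimates are not uniform in $\epsilon$. For shared randomness and entanglement, our results give only converse bounds.

\section{Channel interconversion and information parameters}
\subsection{Operational task and conventions}
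We use $x,y$ for resource input and output words and $s,z$ for target words. An NS box is a conditional law $N(x,z\mid s,y)$ whose marginals have the form
\[
 \sum_zN(x,z\mid s,y)=E(x\mid s),\qquad\sum_xN(x,z\mid s,y)=D(z\mid y).
\]
It simulates the channel $\sum_{x,y}T^{\otimes n}(y\mid x)N(x,z\mid s,y)$. Let $e_\NS(n,m)$ be the least worst-row total variation distance of such a channel from $W^{\otimes m}$. Discarding coordinates shows that it is nondecreasing in $m$. Thus $m^*(n,\epsilon)=\max\{m:e_\NS(n,m)\le\epsilon\}$ can be located by considering only $m$ near the claimed value. We always have $m=rn+O(\sqrt n)$, and we write
\[
 g=mC_W-nC_T.
\]

The $p$-quantile of $X$ is $q_p(X)=\inf\{t:\Pr\{X\le t\}\ge p\}$. Unless a range is stated, $p$ lies in a fixed compact subinterval of $(0,1)$. Blocklengths are large. Implied constants, and the small positive constants denoted by $c$, do not depend on blocklengths, words or thresholds. The total mass of a measure $\mu$ is $|\mu|$. Finally, $\zeta_j$ is a sum of $j$ fair random signs, independent of each other and of everything else.

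\subsection{Dispersions and flat sets}\label{sec:flat}
Let $K:\A\to\B$ have capacity $C$ and rows $K_a$. Delete unreachable outputs, so that the optimal output law $Q$ is positive. With $\E_a$ denoting expectation under $K_a$, put
\[
 \imath(a,b)=\ln\frac{K(b\mid a)}{Q(b)}-C,\qquad
 \Delta(a)=-\E_a\imath\ge0,\qquad v(a)=\Var_a\imath.
\]
We extend $\imath$ additively to words, and $\Delta,v$ linearly to input laws. Then $C-I(P,K)=\Delta(P)+D(PK\Vert Q)$. The capacity-achieving inputs form the polytope $\Pi=\{P:\Delta(P)=0,\ PK=Q\}$, and $v(\Pi)=[V_{\min},V_{\max}]$.

For $V$ in this interval, let $F_V$ be the set of letters used by some $P\in\Pi$ with $v(P)=V$. Let $F_\Pi$ be the set of letters used by some $P\in\Pi$, and let $\A^*=\{a:\Delta(a)=0\}$. Then $F_V\subseteq F_\Pi\subseteq\A^*$. By convexity, $F_V=F_\Pi$ unless $V$ is an endpoint of a nontrivial interval.

Call $F\subseteq\A^*$ \emph{flat} if there is a function $\alpha:\B\to\mathbb R$ such that
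\begin{equation}\label{eq:flat}
 \imath(a,b)=\alpha(b)\ \text{ for }a\in F,\ K(b\mid a)>0,
 \qquad \E_a\alpha=0\ \text{ for all }a\in\A^*.
\end{equation}
The first condition is singularity of $K$ on $F$ in the sense of \cite{AW}. Define
\[
 \rho_K(V)=\begin{cases}0,&\A^*\text{ is flat},\\
 1/4,&F_V\text{ is flat and }\A^*\text{ is not},\\
 1/2,&F_V\text{ is not flat}.\end{cases}
\]
Put $\chi_K(V)=1$ if $F_V$ is flat and $F_\Pi$ is not, and $\chi_K(V)=0$ otherwise. For a single dispersion, $\chi_K=0$ and we omit the argument $V$.

\subsection{The Gaussian problem and the logarithmic coefficient}
Let $d(\sigma,\tau)=\inf_{\epsilon<\eta<1}\{\sigma\xi_\eta-\tau\xi_{\eta-\epsilon}\}$. For $\sigma,\tau>0$ the stationarity equation is
\begin{equation}\label{eq:stationary}
 \tau/\sigma=\phi(\xi_{\eta-\epsilon})/\phi(\xi_\eta).
\end{equation}
The right side runs from $0$ to $\infty$. Its logarithm has derivative $\xi_\eta/\phi(\xi_\eta)-\xi_{\eta-\epsilon}/\phi(\xi_{\eta-\epsilon})>0$. Hence there is a unique minimizer $\eta$, and the second derivative is positive there. For fixed $\tau$, the quantile $\xi_\eta$ decreases strictly with $\sigma$ and tends to $\infty$ as $\sigma\downarrow0$.

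Assume $V_{\max}(T)>0$. Let $[\sigma_-,\sigma_+]$ be the range of $\sqrt V$ over the resource dispersions. Let $[\tau_-,\tau_+]$ be the range of $\sqrt{rV}$ over the target dispersions. For $\tau>0$, the monotonicity just noted gives a unique solution $(\sigma(\tau),\eta(\tau))$ of \eqref{eq:stationary} in which $\sigma(\tau)>0$ maximizes $\sigma\xi_{\eta(\tau)}$ over $[\sigma_-,\sigma_+]$. Set $\eta(0)=\epsilon$. Set $\sigma(0)=\sigma_-$, $(\sigma_-+\sigma_+)/2$ or $\sigma_+$ according as $\epsilon$ is below, equal to or above $1/2$. In all cases,
\[
 \psi(\tau):=\inf_{\epsilon<\eta<1}\bigl\{\sqrt{V_\eta(T)}\,\xi_\eta-\tau\xi_{\eta-\epsilon}\bigr\}=d(\sigma(\tau),\tau).
\]
The function $\psi$ is concave, and its minimum on $[\tau_-,\tau_+]$ is $d_\epsilon$. We call its minimizers \emph{critical}.

\begin{lemma}\label{lem:gauss}
Only the endpoints $\tau_\pm$ can be critical. Let $\tau>0$ be critical, with $\sigma=\sigma(\tau)$ and $\eta=\eta(\tau)$. For $\eta'$ in a compact subinterval of $(\epsilon,1)$ and $\tau'\in[\tau_-,\tau_+]$ close enough to $\tau$,
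\begin{equation}\label{eq:margin}
 \sigma\xi_{\eta'}-\tau'\xi_{\eta'-\epsilon}\ge d_\epsilon+c(\eta'-\eta)^2+c|\tau'-\tau|.
\end{equation}
\end{lemma}
\begin{proof}
For $\tau>0$, evaluation at $\eta(\tau)$ gives $\psi(\tau')\le\psi(\tau)+(\tau-\tau')\xi_{\eta(\tau)-\epsilon}$. An interior minimizer would therefore have $\eta(\tau)=\epsilon+\frac12$, and $\psi$ would be constant. Every interior $\tau$ would then have this same $\eta$ and $\sigma(\tau)=\sigma_+$, contradicting \eqref{eq:stationary}.

At a critical endpoint $\tau>0$, the same inequality now gives $(\tau-\tau')\xi_{\eta-\epsilon}>0$ for interior $\tau'$. Together with the positive second derivative, this proves \eqref{eq:margin} for $\eta'$ near $\eta$. For other $\eta'$ there is a fixed margin at $\tau'=\tau$, and continuity applies.
\end{proof}

Let $\rho(\tau)=0$ if $\sigma(\tau)=0$. Let $\rho(\tau)=\frac38$ if $\eta(\tau)=\frac12$ and $\chi_T(\sigma(\tau)^2)=1$; this requires $\tau>0$. Otherwise let $\rho(\tau)=\rho_T(\sigma(\tau)^2)$. The coefficient in Theorem~\ref{thm:main} is
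\begin{equation}\label{eq:kappa}
 \kappa=\min_{\tau\text{ critical}}\kappa(\tau),\qquad
 \kappa(\tau)=\begin{cases}
 \min\{\rho(\tau)-\rho_W(\tau^2/r),\ [\rho(\tau)-\frac14]_+\},&\tau>0,\\
 \rho(0),&\tau=0.\end{cases}
\end{equation}

\section{Quantiles and non-signalling interconversion}
For a positive measure $\mu$ on $\B^k$, write
\[
 J_\mu(a,b)=\ln\frac{K^{\otimes k}(b\mid a)}{\mu(b)}-kC.
\]
A \emph{scored input} $(P,h)$ consists of a law $P$ on $\A^k$ and a function $h:\A^k\times\B^k\to[-\infty,\infty)$. Quantiles of $h$ refer to the joint law $P(a)K^{\otimes k}(b\mid a)$. We say that it has \emph{spread} $\ell$ if
\begin{equation}\label{eq:spread}
 P\{a:h(a,b)\ge t\}=O(\ell^{-1}e^{-kC-t})\qquad\text{for all }b\text{ and }t.
\end{equation}
The \emph{plain input} of dispersion $V$ is iid with a law in $\Pi$ of that dispersion, and has $h=\imath$. It satisfies $\sum_aP(a)e^{h(a,b)}=e^{-kC}$, so it has spread one.

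\subsection{Converse: a randomized threshold}
\begin{proposition}\label{prop:converse}
Suppose $e_\NS(n,m)\le\epsilon$. Let $\mu$ be a measure on resource outputs, and let $(P,h)$ be a scored target input. Assume that, for some $\delta>0$,
\[
 \min_x\Pr\nolimits_x\{J_\mu+\zeta_j\le t\}-\Pr\{h+\zeta_j<t'\}\ge\epsilon+\delta.
\]
Assume also that either
\begin{enumerate}[label=(\roman*)]
\item $j=0$ and $(P,h)$ has spread $\ell'$, or
\item $j\ge1$, $(P,h)$ is plain, and $\ell'=\sqrt j$.
\end{enumerate}
Then $g\le t-t'+\ln\bigl(|\mu|/(\delta\ell')\bigr)+O(1)$.
\end{proposition}
\begin{proof}
Run the protocol on $S\sim P$. By the sender constraint, $Y$ is the output of $T^{\otimes n}$ on $X$. The law of $(S,Z)$ is within $\epsilon$ of the ideal law. Hence the event $\mathcal E=\{t'-h\le\zeta_j\le t-J_\mu\}$ has probability at least $\delta$. By the receiver constraint, every $f\ge0$ satisfies
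\begin{align*}
 \E\bigl[e^{-J_\mu(X,Y)}f(S,Z)\bigr]
 &\le e^{nC_T}\sum_{s,y,z}P(s)\mu(y)D(z\mid y)f(s,z)\\
 &\le e^{nC_T}|\mu|\max_z\sum_sP(s)f(s,z).
\end{align*}
In case (i), use $\mathbf1_{\mathcal E}\le e^{t-J_\mu}\mathbf1\{h\ge t'\}$. In case (ii), the atoms of $\zeta_j$ have mass at most $j^{-1/2}$, and an interval of length $u$ contains at most $e^u$ of them. Thus $\Pr\{\mathcal E\mid S,X,Y,Z\}\le j^{-1/2}e^{t-t'+h-J_\mu}$, and we take $f=e^h$.
\end{proof}

\subsection{Construction of protocols}
The \emph{cost} of a nonnegative array $D(z\mid y)$ is $\max_y\sum_zD(z\mid y)$. We say that $D$ \emph{serves} a target word $s$ if there are a scored resource input $(P,h)$, an extended real function $h'(z)$, and an integer $M\ge1$ such that, with $\delta=(1-\epsilon)/M$,
\begin{gather}
 q_p(h')\le q_{\epsilon+p-\delta}(h)\qquad\text{for }p=\delta,2\delta,\dots,M\delta,\label{eq:order}\\
 W^{\otimes m}(z\mid s)\,P\{x:h(x,y)\ge h'(z)\}\le\delta D(z\mid y)\qquad\text{for all }y,z.\label{eq:load}
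\end{gather}
Quantiles of $h'$ are taken under $W^{\otimes m}(\cdot\mid s)$. All of $P,h,h',M$ may depend on $s$.

\begin{proposition}\label{prop:construct}
If arrays of total cost at most one serve all target words, then $e_\NS(n,m)\le\epsilon$.
\end{proposition}
\begin{proof}
Choose a stochastic kernel $\bar D$ that dominates the sum of the arrays. Fix $s$. Adjoin to $(X,Y)$ a uniform variable $U$ with $h=q_U(h)$. Adjoin to $Z\sim W^{\otimes m}(\cdot\mid s)$ a uniform variable $U'$ with $h'=q_{U'}(h')$. With $I_i=((i-1)\delta,i\delta]$, put
\[
 \pi(x,y,z)=\frac1\delta\sum_{i=1}^M\Pr\{X=x,Y=y,U\in\epsilon+I_i\}\Pr\{Z=z,U'\in I_i\}.
\]
This measure has mass $1-\epsilon$. Its marginals are at most $P(x)T^{\otimes n}(y\mid x)$ and $W^{\otimes m}(z\mid s)$. It is at most $1/\delta$ times the product of these two laws. By \eqref{eq:order}, it is supported on $\{h\ge h'\}$.

Let $N_0(x,z\mid s,y)=\pi(x,y,z)/T^{\otimes n}(y\mid x)$, with $0/0=0$. For fixed $(s,y)$, its $x$-marginal is at most $P$. By \eqref{eq:load}, its $z$-marginal is at most $\bar D(\cdot\mid y)$. The two deficits have equal mass. If this mass is positive, add their product divided by it. The result is an NS box with marginals $P$ and $\bar D$. The simulated row and the ideal row both dominate the $z$-marginal of $\pi$, so their distance is at most $\epsilon$.
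\end{proof}

In particular, if $(P,h)$ has spread $\ell$ and $h'\ge J_\mu(s,\cdot)+u$ for a constant $u$, then \eqref{eq:load} holds with
\begin{equation}\label{eq:cost}
 D(z\mid y)=O\bigl(e^{g-u}/(\delta\ell)\bigr)\,\mu(z).
\end{equation}

\section{Third-order characterization}
We need two lemmas, both proved in Appendix~\ref{app:uniform}. Each is applied to one channel in the converse and to the other channel in the achievability proof.

For an input word of type $P$, let $\bar v$ be the point of $[V_{\min},V^+]$ closest to $v(P)$. Here $V^+=V_{\max}$ if this is positive. Otherwise $V^+$ is any fixed positive number.

\begin{lemma}[Reference measures]\label{lem:cover}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item There is a measure $\mu^\circ$ of mass $O(1)$ such that $J^\circ:=J_{\mu^\circ}$ satisfies $q_p(J^\circ)\le\sqrt{k\bar v}\,\xi_p+O(1)$ for every input word.
\item Fix a dispersion $V>0$, and put $\chi=\chi_K(V)$. Let $\ell\ge1$ satisfy $k^{\rho_K(V)}=O(\ell)$. There are a function $J(a,b)$ and measures $\mu_t$, $t\in\mathbb R$, with
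\begin{equation}\label{eq:dominate}
 |\mu_t|=O(\ell/\sqrt k),\qquad J_{\mu_t}\le\varphi_t(J):=J+|J-t|/(4\ell).
\end{equation}
For every input word and $0\le j\le\min\{\ell^2,\sqrt k\}$,
\begin{equation}\label{eq:cover}
 q_p\bigl(J+\zeta_j+|\zeta_j|/\ell\bigr)\le\sqrt{k\bar v+j}\,\xi_p
 +O\bigl(1+\chi\sqrt{k|\bar v-V|}/\ell\bigr).
\end{equation}
\end{enumerate}
\end{lemma}

The function $\varphi_t$ is increasing. Suppose that $V$ maximizes $\sqrt v\,\xi_p$ over the dispersions. Then the first term in \eqref{eq:cover} is at most $\sqrt{kV}\xi_p-c\sqrt k|\xi_p||\bar v-V|+O(1)$. Maximizing over $\bar v$ gives, for every word,
\begin{equation}\label{eq:cover2}
 q_p\bigl(J+\zeta_j+|\zeta_j|/\ell\bigr)\le\sqrt{kV}\,\xi_p
 +O\Bigl(1+\chi\min\Bigl\{\frac{\sqrt k}\ell,\frac{\sqrt k}{\ell^2|\xi_p|}\Bigr\}\Bigr).
\end{equation}

\begin{lemma}[Scored inputs]\label{lem:pack}
\leavevmode
\begin{enumerate}[label=(\alph*)]
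\item A plain input satisfies $q_p(h+\zeta_j)=\sqrt{kV+j}\,\xi_p+O(1)$, uniformly in $V$ and $j$.
\item For each fixed dispersion $V>0$, some scored input has spread $k^{\rho_K(V)}$ and $q_p(h)\ge\sqrt{kV}\,\xi_p-O(1)$.
\item If also $\chi_K(V)=1$ and $0<\lambda\le\frac12$, some scored input has spread $1+\sqrt{k\lambda}$ and $q_p(h)\ge\sqrt{kV}\,\xi_p-O(1+\lambda\sqrt k|\xi_p|)$, uniformly in $\lambda$.
\end{enumerate}
\end{lemma}

\subsection{Converse}
Suppose $e_\NS(n,m)\le\epsilon$. Fix a critical $\tau$, and write $\sigma,\eta,\rho$ for its parameters. We show that $g\le d_\epsilon\sqrt n+\kappa(\tau)\ln n+O(1)$.

If $\sigma=0$, then $\tau=0$, $\epsilon<\frac12$ and $d_\epsilon=\kappa(\tau)=0$. The median of the resource variable $J^\circ$ is at most $O(1)$. The plain target input of dispersion zero has $h=0$ almost surely. Proposition~\ref{prop:converse}(i), with $\delta=\frac12-\epsilon$, gives $g\le O(1)$.

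Now let $\sigma>0$. Put $\eta'=\eta$, unless $\rho=\frac38$. In that case $\sigma$ is an endpoint $\sigma_\pm$, and we put $\eta'=\frac12\pm n^{-1/4}$. Thus $\sigma$ always maximizes $\sigma\xi_{\eta'}$. Take $\delta=n^{-1/2}$, $\ell\ge n^\rho$ and $j\le\min\{\ell^2,\sqrt n\}$.

We claim that the $(\eta'+\delta)$-quantile of $J+\zeta_j+|\zeta_j|/\ell$ is at most $t:=\sigma\sqrt n\,\xi_{\eta'}+O(1)$ for every resource word. If $\eta'=\frac12$, then $\chi_T(\sigma^2)=0$ and \eqref{eq:cover} proves this. Otherwise use \eqref{eq:cover2}, noting that $\sqrt n/\ell^2=O(|\xi_{\eta'}|)$ whenever $\chi_T(\sigma^2)=1$. By \eqref{eq:dominate}, the inequality $J+\zeta_j+|\zeta_j|/\ell\le t$ implies $J_{\mu_t}+\zeta_j\le t$. Therefore
\[
 \min_x\Pr\nolimits_x\{J_{\mu_t}+\zeta_j\le t\}\ge\eta'+\delta,\qquad|\mu_t|/\delta=O(\ell).
\]

If $\tau=0$, apply Proposition~\ref{prop:converse}(i) with $\ell=n^\rho$, the plain target input of dispersion zero, and $t'=0$. This gives the coefficient $\rho$.

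If $\tau>0$, Lemma~\ref{lem:pack} allows $t'=\tau\sqrt n\,\xi_{\eta'-\epsilon}-O(1)$. Stationarity at $\eta$ gives $t-t'=d_\epsilon\sqrt n+O(1)$. Case (i), with $\ell=n^\rho$ and Lemma~\ref{lem:pack}(b), gives the coefficient $\rho-\rho_W(\tau^2/r)$. Case (ii), with $\ell=n^{\max\{\rho,1/4\}}$ and $j=\lfloor\sqrt n\rfloor$, gives $[\rho-\frac14]_+$. This proves the converse.

\subsection{Achievability}\label{sec:achieve}
We serve all target words by a bounded number of arrays, each of cost $O(e^{g-d_\epsilon\sqrt n}n^{-\kappa})$. By Proposition~\ref{prop:construct}, this completes the proof of Theorem~\ref{thm:main}. Label each target word by $\tau'=\sqrt{r\bar v}$. Below, $c_0$ is a sufficiently large constant.

\paragraph{Words near a positive critical point.}
Let $\tau>0$ be critical, with parameters $\sigma,\eta,\rho$, and write $\rho_W=\rho_W(\tau^2/r)$. Take $M=\lceil\sqrt n\rceil$. First assume $(\rho,\rho_W)\ne(0,0)$. Then $\kappa(\tau)=\rho-\max\{\rho_W,\frac14\}$.

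Take a resource input of spread $n^\rho$ from Lemma~\ref{lem:pack}, using part (c) with $\lambda=n^{-1/4}$ if $\rho=\frac38$. Apply Lemma~\ref{lem:cover}(b) to $W$ with $\ell=n^{\max\{\rho_W,1/4\}}$, and put
\[
 t_0=\tau\sqrt n\,\xi_{\eta-\epsilon},\qquad h'=\varphi_{t_0}(J)+d_\epsilon\sqrt n-c_0.
\]
By \eqref{eq:cost} and \eqref{eq:dominate}, the cost is $O(e^{g-d_\epsilon\sqrt n}\ell n^{-\rho})$, as required.

It remains to check \eqref{eq:order}. Choose a small $p_0>0$ such that, for all labels $\tau'\ge\tau/2$,
\begin{equation}\label{eq:tails}
 \sigma\xi_\epsilon-\tau'\xi_{p_0}>d_\epsilon+1,\qquad
 \sigma\xi_{1-2p_0}-\tau'\xi_{1-\epsilon}>d_\epsilon+1.
\end{equation}
Monotonicity of quantiles then gives \eqref{eq:order} for $p<p_0$ and for $p>1-\epsilon-p_0$. For the other $p$, put $u=|p+\epsilon-\eta|$ and $u'=|\tau'-\tau|$. The two lemmas give
\begin{align*}
 q_{\epsilon+p-\delta}(h)&\ge\sigma\sqrt n\,\xi_{\epsilon+p}-O(1+n^{1/4}u),\\
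 q_p(\varphi_{t_0}(J))&\le\tau'\sqrt n\,\xi_p+O\bigl(1+n^{1/4}u+n^{1/4}\sqrt{u'}\bigr).
\end{align*}
For $\tau'$ near $\tau$, Lemma~\ref{lem:gauss} supplies the margin $c\sqrt n(u^2+u')$. It absorbs these errors up to a constant, which $c_0$ covers.

Now assume $\rho=\rho_W=0$. Use the plain resource input of dispersion $\sigma^2$, and take $\ell=1$ and $h'=J+d_\epsilon\sqrt n-c_0$. The proof of \eqref{eq:order} is unchanged, since $\chi_W(\tau^2/r)=0$. By flatness, on the support of $P$ the score $h(x,y)$ is either $-\infty$ or $A(y):=\sum_i\alpha(y_i)$. Put $t(y)=A(y)-d_\epsilon\sqrt n+c_0$. Then
\[
 P\{x:h(x,y)\ge h'(z)\}\le e^{-nC_T-A(y)}\mathbf1\{J(s,z)\le t(y)\}.
\]
When $J\le t(y)$, \eqref{eq:dominate} gives $W^{\otimes m}(z\mid s)\le e^{mC_W+t(y)}\mu_{t(y)}(z)$. Hence these words are served by
\[
 D(z\mid y)=\delta^{-1}e^{g-d_\epsilon\sqrt n+c_0}\mu_{t(y)}(z),
\]
whose cost is $O(e^{g-d_\epsilon\sqrt n})$.

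\paragraph{Words near zero, when zero is critical.}
Write $\sigma=\sigma(0)$, so that $d_\epsilon=\sigma\xi_\epsilon$. Take $h'=J^\circ+d_\epsilon\sqrt n-c_0$.

If $\sigma>0$, use Lemma~\ref{lem:pack}(b) and $M=2$. Since $\delta<\frac12$, we have $q_\delta(J^\circ)\le O(1)$, which gives the first inequality in \eqref{eq:order}. The second holds for small $\tau'$, because $\sigma\xi_{\epsilon+\delta}>d_\epsilon$. If $\sigma=0$, use the plain resource input of dispersion $\tau'^2$, which exists for $\tau'\le\sigma_+$. Any fixed $M$ with $\delta\le\epsilon$ then gives \eqref{eq:order}.

In both cases \eqref{eq:cost} gives one array of cost $O(e^{g-d_\epsilon\sqrt n}n^{-\rho(0)})$. If $V_{\max}(W)=0$, we choose $V^+$ so small that this covers every word.

\paragraph{All other words.}
Their labels lie in a compact set on which $\psi>d_\epsilon$. Fix $\tau'$ in this set. The function $(p,p')\mapsto\sigma(\tau')\xi_{\epsilon+p'}-\tau'\xi_p$ is continuous from $[0,1-\epsilon]^2$ to $(-\infty,\infty]$, with $0\cdot\infty=0$. On the diagonal it is at least $\psi(\tau')$. For some fixed $M$, it therefore exceeds $d_\epsilon+2c$ at all points $(i\delta,(i-1)\delta)$. These finitely many inequalities persist for nearby labels, with $\sigma(\tau')$ held fixed.

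By compactness, finitely many plain inputs give \eqref{eq:order} for all remaining words, with $h'=J^\circ+(d_\epsilon+c)\sqrt n$. The cost is $O(e^{g-(d_\epsilon+c)\sqrt n})$. This proves Theorem~\ref{thm:main}.\qed

\subsection{All seven coefficients occur}\label{sec:example}
Let $T$ output a fair coin together with a bit. The sender chooses a bit and one of two modes. In the first mode, the bit is delivered on heads and replaced by a uniform bit on tails. In the second, it passes through a BSC of capacity $\frac12\ln2$, independently of the coin.

Both modes achieve capacity, with dispersions approximately $0.12$ and $0.43$. The letters of the first mode form a flat set, with $\alpha=\pm\frac12\ln2$ determined by the coin. The letters of the second mode do not. Take a target with a single positive dispersion and $\tau<\sigma_-$. Define $\epsilon_0<\frac12$ by $\tau/\sigma_-=\phi(\xi_{1/2-\epsilon_0})/\phi(0)$.

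By \eqref{eq:stationary}, $\rho(\tau)$ equals $\frac14$, $\frac38$ or $\frac12$ according as $\epsilon$ is below, equal to or above $\epsilon_0$. A BEC target with little noise then gives $\kappa=0,\frac18,\frac14$. A BSC target with little noise gives $\kappa=-\frac14,-\frac18,0$. BEC-to-BSC conversion gives $-\frac12$, and conversion of a BSC to a noiseless bit gives $\frac12$.

\appendix
\section{Uniform quantile estimates}\label{app:uniform}
Let $S$ be a sum of independent, uniformly bounded variables, with variance $\omega^2>0$. We use the nonuniform Berry--Esseen bound \cite{Bik}:
\begin{equation}\label{eq:BE}
 \bigl|\Pr\{S-\E S\le\omega u\}-\Phi(u)\bigr|=O\bigl(\omega^{-1}(1+|u|)^{-3}\bigr).
\end{equation}
In particular, any interval of length $u$ has probability $O((1+u)/\omega)$. We refer to this as anti-concentration.

\begin{lemma}\label{lem:quantile}
Let $S$ be a sum of uniformly bounded functions of independent coordinates, one function per coordinate, with variance $\omega^2\ge0$. Suppose that, for every partition of the coordinates into two parts, $|\Xi|\le\Xi_1+\Xi_2$, where $\Xi_i\ge0$ depends only on part $i$ and $\E\Xi_i\le B$. Then
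\[
 q_p(S+\Xi)=\E S+\omega\xi_p+O(1+B).
\]
\end{lemma}
\begin{proof}
Fix a large constant $c_1$. If $\omega\le c_1(1+B)$, then $\E|S+\Xi-\E S|=O(1+B)$, and Markov's inequality suffices. Otherwise choose parts that each carry variance at least $\omega^2/3$. Condition on part $i$ and apply anti-concentration to the other part. For all $t$, this gives
\[
 \Pr\{|S-t|\le|\Xi|\}\le\sum_{i=1}^2\Pr\{|S-t|\le2\Xi_i\}=O((1+B)/\omega).
\]
By \eqref{eq:BE}, the distribution function of $(S+\Xi-\E S)/\omega$ is within $O((1+B)/\omega)$ of $\Phi$. This distance is small for large $c_1$, so we may invert.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
We begin with (b). Let $F$ be the first flat set in the list $\A^*,F_\Pi,F_V,\emptyset$. Let $\alpha$ be as in \eqref{eq:flat}, with $\alpha=0$ if $F=\emptyset$. For an output word $b$ of type $P_b$, put $A=\sum_i\alpha(b_i)$ and $\Upsilon=k\|P_b-Q\|_2^2$. For small constants $\gamma>0$ and $0<\beta\le\frac14$, define
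\[
 \mu_t=Q^{\otimes k}e^{2\gamma\Upsilon-\beta|A-t|/\ell},\qquad
 J=\imath-\gamma\Upsilon+2\beta|\imath-A|/\ell.
\]
Only pairs with $K^{\otimes k}(b\mid a)>0$ matter.

\emph{Domination.} Put $u=\gamma\Upsilon+2\beta|\imath-A|/\ell$. Then $J_{\mu_t}=J-u+\beta|A-t|/\ell$ and $|A-t|\le|A-\imath|+u+|J-t|$. Hence $J_{\mu_t}\le\varphi_t(J)$.

\emph{Mass.} Split the coordinates into halves. Let $\Upsilon_i$ be $1/k$ times the squared norm of the centred count vector of half $i$. Then $e^{2\gamma\Upsilon}\le e^{8\gamma\Upsilon_1}+e^{8\gamma\Upsilon_2}$. By Hoeffding's inequality, both terms have bounded expectation under $Q^{\otimes k}$ when $\gamma$ is small. This suffices for $F=\emptyset$, where $\sqrt k=O(\ell)$. Otherwise $\Var_Q\alpha=V>0$. Conditional on either half, anti-concentration gives $\E e^{-\beta|A-t|/\ell}=O(\ell/\sqrt k)$. This proves \eqref{eq:dominate}.

\emph{Quantiles.} Fix an input word of type $P$, and put $L=k\Delta(P)+k\|PK-Q\|_2^2$. Since $\E_a(\imath-\alpha)=0$ on $\A^*$, a small $\beta$ ensures $2\beta|\E(\imath-A)|\le k\Delta(P)/2$. Also $\Var(\imath-A)=O(kP(F^c))$, and
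\[
 \Upsilon\ge\tfrac k2\|PK-Q\|_2^2-k\|P_b-PK\|_2^2.
\]
Apply Lemma~\ref{lem:quantile} with $S=\imath+\zeta_j$ and
\[
 \Xi=\gamma k\|P_b-PK\|_2^2+\bigl(2\beta|\imath-A-\E(\imath-A)|+|\zeta_j|\bigr)/\ell.
\]
The left side of \eqref{eq:cover} is then at most
\begin{equation}\label{eq:raw}
 \sqrt{kv(P)+j}\,\xi_p-cL+O\bigl(1+\sqrt{kP(F^c)}/\ell\bigr).
\end{equation}

Hoffman's theorem \cite{Hof} bounds the distance to a nonempty polyhedron by a constant times the largest violation of its constraints. Thus $P$ is within $O(\sqrt{L/k})$ of $\Pi$, and $|v(P)-\bar v|=O(\sqrt{L/k})$. If $v(P)\ne\bar v$, the larger of the two is bounded away from zero. Replacing $v(P)$ by $\bar v$ in \eqref{eq:raw} therefore costs $O(\sqrt L)$.

Similarly, $kP(F^c)$ is $O(L)$ for $F=\A^*$, is $O(\sqrt{kL})$ for $F=F_\Pi$, and is $O(\sqrt{kL}+k|\bar v-V|)$ for $F=F_V$. By the lower bound on $\ell$, the last term of \eqref{eq:raw} is $O(1+\sqrt L+\chi\sqrt{k|\bar v-V|}/\ell)$ for all four choices of $F$. The term $-cL$ absorbs $O(\sqrt L)$ up to a constant. This proves \eqref{eq:cover}.

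For (a), take $\mu^\circ=Q^{\otimes k}e^{\gamma\Upsilon}$. The same argument gives
\begin{equation}\label{eq:raw0}
 q_p(J^\circ)\le\sqrt{kv(P)}\,\xi_p-cL+O(1),
\end{equation}
and we replace $v(P)$ by $\bar v$ as before.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pack}]
Part (a) follows from Lemma~\ref{lem:quantile}. It also gives (b) when $\rho_K(V)=0$. Choose $P_0\in\Pi$ with dispersion $V$ and support $F_V$. For a law $P_1$ on $\A^*$ and $0\le\lambda\le\frac12$, put $P_\lambda=(1-\lambda)P_0+\lambda P_1$.

\emph{Product inputs.} Suppose that there are $a_0\in F_V$, $a_1\in\supp P_1$ and $b_0$ such that $K(b_0\mid a_0)$ and $K(b_0\mid a_1)$ are positive and distinct. Use the input $P_\lambda^{\otimes k}$ and the score $h=J_\mu$, with $\mu=(P_\lambda K)^{\otimes k}$. Set $h=-\infty$ if $b_0$ occurs fewer than $kQ(b_0)/4$ times. This event has exponentially small probability, so it does not affect the quantile estimate of Lemma~\ref{lem:quantile}.

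Given any other output $b$, the score is a sum of independent bounded variables with variance at least $ck\lambda$. Bayes' rule gives
\begin{equation}\label{eq:bayes}
 P_\lambda^{\otimes k}\{h\ge t\}=e^{-kC}\,\E\bigl[e^{-h}\mathbf1\{h\ge t\}\mid b\bigr].
\end{equation}
Summing the anti-concentration bound over unit intervals shows that the spread is $1+\sqrt{k\lambda}$. We use this construction in three ways.
\begin{itemize}
\item If no $\alpha$ satisfies the first condition of \eqref{eq:flat} on $F_V$, take $P_1=P_0$ and $\lambda=\frac12$.
\item If $\rho_K(V)=\frac14$, a suitable $a_1$ exists in $\A^*$. Take $P_1=\delta_{a_1}$ and $\lambda=k^{-1/2}$. The score has mean $O(1)$ and variance $kV+O(\sqrt k)$.
\item If $\chi_K(V)=1$, a suitable $P_1$ exists in $\Pi$. The score has mean zero and variance $kV+O(k\lambda)$. This proves (c).
\end{itemize}

\emph{A mixture.} In the remaining case, $\imath=\alpha$ on $F_V$, but $e_1:=\E_{a_1}(\imath-\alpha)\ne0$ for some $a_1\in\A^*$. Take $P_1=\delta_{a_1}$, draw $\lambda$ uniformly from $[k^{-1/2},2k^{-1/2}]$, and use $P_\lambda^{\otimes k}$. Put $f=K_{a_1}/Q-1$ and $\Xi=2|\sum_if(b_i)|/\sqrt k$. Then $(P_\lambda K)^{\otimes k}\le e^\Xi Q^{\otimes k}$ for every such $\lambda$.

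Let $h=\imath-\Xi$ when $P_b$ lies in a small fixed neighbourhood of $Q$, and $h=-\infty$ otherwise. Lemma~\ref{lem:quantile} gives the required quantile bound for each $\lambda$, and hence for the mixture. Equation~\eqref{eq:bayes} now holds as an upper bound.

Given $\lambda$ and a retained output $b$, the variance of $\imath$ is of order $\sqrt k$. Its mean is
\[
 \sum_i\alpha(b_i)+\sum_{i:K(b_i\mid a_1)>0}\frac{\lambda(1+f(b_i))}{1+\lambda f(b_i)}\bigl(\imath(a_1,b_i)-\alpha(b_i)\bigr).
\]
The derivative of this mean in $\lambda$ has constant sign and modulus at least $k|e_1|/2$. By \eqref{eq:BE}, a unit interval at distance $u$ from the mean has probability $O(k^{-1/4}(1+k^{-1/4}u)^{-3})$. The average of this bound over the uniform law of $\lambda$ is $O(k^{-1/2})$. The mixture therefore has spread $\sqrt k$.
\end{proof}

\section{Zero-dispersion resources}
\subsection{R\'enyi capacities and exotic channels}
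Let $V_{\max}(K)=0$, so that $\imath\in\{0,-\infty\}$ on $F_\Pi$. We use the following standard facts \cite{Csi,Nak}. For $\theta>0$, let
\[
 I_{1+\theta}(P)=\frac{1+\theta}\theta\ln\sum_b\Bigl(\sum_aP(a)K(b\mid a)^{1+\theta}\Bigr)^{1/(1+\theta)}.
\]
This is the minimum over $R$ of the R\'enyi divergence $D_{1+\theta}$ of the joint law from $P\otimes R$. Moreover,
\[
 C_{1+\theta}=\max_PI_{1+\theta}(P)=\min_R\max_aD_{1+\theta}(K_a\Vert R)
\]
is continuous and nondecreasing in $\theta$. The minimizer $Q_\theta$ is unique. The maximizers form a convex set, and each satisfies
\begin{equation}\label{eq:centre}
 \sum_aP(a)\bigl(K(b\mid a)/Q_\theta(b)\bigr)^{1+\theta}=e^{\theta C_{1+\theta}}\qquad\text{for every }b.
\end{equation}

Averaging $D(K_a\Vert Q_\theta)\le C_{1+\theta}$ over a law in $\Pi$ gives
\begin{equation}\label{eq:close}
 D(Q\Vert Q_\theta)\le C_{1+\theta}-C.
\end{equation}
In particular, $Q_\theta$ is bounded away from zero. Put $\vartheta=\sup\{\theta\ge0:C_{1+\theta}=C\}$. If $K$ is not exotic, then $\E_ae^{\theta\imath}\le1$ for all $a$ and small $\theta$, so $\vartheta>0$. If $\vartheta=\infty$, then $Q_\theta=Q$ for all $\theta$, and hence $\imath\le0$.

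For exotic $K$, consider weights $u_a\ge0$ on $\A^*$ with $\sum_au_av(a)=1$. Define
\begin{equation}\label{eq:Gamma}
 \Gamma=\Gamma_K=\min_u\tfrac12\E_Qf^2,\qquad f=\sum_au_a(K_a/Q-1).
\end{equation}
The feasible $f$ form a closed polyhedron, so the minimum is attained. It is positive, since $f=0$ would give a law in $\Pi$ with positive dispersion. Fix a minimizer. The Lagrange conditions give
\begin{equation}\label{eq:KKT}
 \E_af\ge2\Gamma v(a)\qquad(a\in\A^*).
\end{equation}
Let $Q^{(\lambda)}$ be the law proportional to $Qe^{\lambda f}$. Note that $\ln\E_Qe^{\lambda f}=\Gamma\lambda^2+O(\lambda^3)$.

\begin{lemma}\label{lem:exotic}
Let $K$ be exotic.
\begin{enumerate}[label=(\alph*)]
\item As $\theta\to0$, $C_{1+\theta}-C=\theta^2/(16\Gamma)+O(\theta^3)$.
\item For $0\le\omega=O(k^{1/3})$, some scored input has spread $1+\omega$ and $q_p(h)\ge\omega\xi_p-\Gamma\omega^4/k-O(1)$.
\item Let a word have type $P$ with $v=v(P)=O(k^{-1/3})$. Put $\lambda=\lfloor\sqrt k\,v\rfloor/\sqrt k$ and $\mu=(Q^{(\lambda)})^{\otimes k}$. Then $q_p(J_\mu)\le\sqrt{kv}\,\xi_p-\Gamma kv^2+O(1)$.
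\end{enumerate}
\end{lemma}
\begin{proof}
Take $P_0\in\Pi$ and $P_\lambda=(1-\lambda|u|)P_0+\lambda u$, whose output law is $Q(1+\lambda f)$. Its information density has mean $C-\Gamma\lambda^2+O(\lambda^3)$ and variance $\lambda+O(\lambda^2)$. Some letter in $\supp u$ has a finite nonzero value of $\imath$. The product construction in the proof of Lemma~\ref{lem:pack} therefore applies. With $\lambda=\omega^2/k$, it gives (b).

For (c), \eqref{eq:KKT} gives $\Delta(a)+\lambda\E_af\ge2\Gamma\lambda v(a)$ for all letters when $\lambda$ is small. Thus $\E J_\mu\le-\Gamma k(2\lambda v-\lambda^2)+O(1)=-\Gamma kv^2+O(1)$. The variance is $kv(1+O(v))$, so the standard deviation is $\sqrt{kv}+O(1)$. Apply Lemma~\ref{lem:quantile}.

For (a), let $\lambda\asymp\theta$. For $a\in\A^*$,
\[
 D_{1+\theta}(K_a\Vert Q^{(\lambda)})-C=-\lambda\E_af+\tfrac\theta2v(a)+\Gamma\lambda^2+O(\theta^2v(a)+\theta^3).
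\]
For the other letters the left side is negative when $\theta$ is small. Taking $\lambda=\theta/(4\Gamma)+c_1\theta^2$, with $c_1$ large, proves the upper bound by \eqref{eq:KKT}.

For the lower bound, write $\sum_aP_\lambda(a)K(b\mid a)e^{\theta\imath(a,b)}=Q(b)(1+X(b))$. Then $X=\lambda f+O(\theta^2)$ and $\E_QX=\lambda\theta^2/2+O(\theta^4)$. Hence
\[
 I_{1+\theta}(P_\lambda)-C=\tfrac{1+\theta}\theta\ln\E_Q(1+X)^{1/(1+\theta)}=\tfrac12\lambda\theta-\Gamma\lambda^2+O(\theta^3).
\]
Take $\lambda=\theta/(4\Gamma)$.
\end{proof}

Suppose $\vartheta<\infty$ and $0<\xi_p=o(\sqrt k)$. Then $\Theta_K(k,p)=o(k)$, so the infimum in \eqref{eq:Theta} is attained, at some $\theta\to\vartheta$. In the nonexotic case $\Theta_K(k,p)\sim\xi_p^2/(2\vartheta)$. In the exotic case, part (a) gives $\theta\asymp(\xi_p^2/k)^{1/3}$ and, with $c_K=\frac34(4\Gamma_K)^{-1/3}$,
\begin{equation}\label{eq:exoticTheta}
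 \Theta_K(k,p)+O(\xi_p^2)=c_Kk^{1/3}[\xi_p]_+^{4/3}=\max_{\omega\ge0}\{\omega\xi_p-\Gamma_K\omega^4/k\}.
\end{equation}

\subsection{Quantiles in the upper tail}
\begin{lemma}\label{lem:tail}
Let $S$ be a sum of independent, uniformly bounded variables. Put $\Lambda(u)=\ln\E e^{uS}$ and $\hat\xi(u)=\sqrt{2(u\Lambda'(u)-\Lambda(u))}$. Fix $\theta_0>0$. Uniformly for $0<\theta\le\theta_0$ and $\xi\ge0$,
\[
 q_{\Phi(\hat\xi(\theta))}(S)=\Lambda'(\theta)+O(1),\qquad
 q_{\Phi(\xi)}(S)\le\frac{\Lambda(\theta)+\xi^2/2}\theta+O(1).
\]
\end{lemma}
\begin{proof}
Boundedness gives $|\Lambda'''|=O(\Lambda'')$. Consequently,
\begin{equation}\label{eq:root}
 \hat\xi(u)^2=2\int_0^ut\Lambda''(t)\,dt=u^2\Lambda''(u)e^{O(u)}.
\end{equation}
Put $\omega^2=\Lambda''(\theta)$, $\hat\xi=\hat\xi(\theta)$ and $S'=S-\Lambda'(\theta)$. For bounded $\omega$, the first claim follows from Lemma~\ref{lem:quantile}. So let $\omega$ be large, and let $\tilde\E$ denote expectation under the law tilted by $e^{\theta S}$. Then
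\[
 \Pr\{S'\in I\}=e^{-\hat\xi^2/2}\,\tilde\E[e^{-\theta S'};S'\in I].
\]
Put $\mathcal M(u)=\int_0^\infty e^{-ut}\phi(t)\,dt=e^{u^2/2}(1-\Phi(u))$. By \eqref{eq:BE}, $\tilde\E[e^{-\theta S'};S'>0]=\mathcal M(\theta\omega)+O(1/\omega)$. Since $|\mathcal M'(u)|=O((1+u)^{-2})$, equation \eqref{eq:root} lets us replace $\theta\omega$ by $\hat\xi$. Thus
\[
 \bigl|\Pr\{S'\le0\}-\Phi(\hat\xi)\bigr|\le c_1e^{-\hat\xi^2/2}/\omega.
\]
Choose a constant $B$ such that $(-B,0]$ and $(0,B]$ both have tilted probability above $3c_1/\omega$. This proves the lower bound on the quantile, and also the upper bound when $\theta B\le1$. If $\theta>1/B$, anti-concentration gives $\Pr\{S'>t\}=O(e^{-\hat\xi^2/2-\theta t}/\omega)$, whereas $\mathcal M(\hat\xi)\ge c/\omega$. A large constant $t$ then gives the upper bound.

For the second claim, put $\mathcal F(u)=(\Lambda(u)+\xi^2/2)/u$, so that $\mathcal F'(u)=(\hat\xi(u)^2-\xi^2)/(2u^2)$. If $\xi=\hat\xi(u)$ for some $u\le2\theta_0$, then $\Lambda'(u)=\inf\mathcal F$. We apply the first claim, or Lemma~\ref{lem:quantile} if $u=0$. Otherwise $\xi>\hat\xi(2\theta_0)$. As $\Lambda''$ varies by a bounded factor on $[0,2\theta_0]$, we have $\hat\xi(u)^2\le(1-c)\xi^2$ for $u\le\frac32\theta_0$. Hence $\mathcal F(2\theta_0)\le\mathcal F(\theta)-c\xi^2$. Chernoff's bound gives $q_{\Phi(\xi)}(S)\le\mathcal F(2\theta_0)+O(\ln(2+\xi))$, which suffices.
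\end{proof}

Take $\mu=Q_\theta^{\otimes k}$ and $j\le\lceil1/\theta\rceil$, with $\theta$ bounded. Since $\ln\cosh\theta\le\theta^2/2$, the lemma gives, for every word and all $\frac12\le p<1$,
\begin{equation}\label{eq:renyicover}
 q_p(J_\mu+\zeta_j)\le k(C_{1+\theta}-C)+\xi_p^2/(2\theta)+O(1).
\end{equation}
The next lemma provides a matching input.

\begin{lemma}\label{lem:renyipack}
Suppose $\vartheta<\infty$ and $1\le\xi=O(\sqrt{\ln k})$. Let $\theta$ attain $t_1=\Theta_K(k,\Phi(\xi))$. Put $\nu=\xi/(\theta\phi(\xi))$ and $\Psi_p=\xi(\xi_p-\xi)/\theta$. There is a scored input with
\begin{align}
 P\{a:h(a,b)\ge t\}&=O\bigl(\nu^{-1}e^{-kC+\theta t_1-(1+\theta)t}\bigr)&&\text{for all }b,t,\label{eq:r1}\\
 q_p(h)&\ge t_1-O(1+|\Psi_p|)&&\text{for }\epsilon\le p\le\Phi(\xi),\label{eq:r2}\\
 q_p(h)&\ge t_1+\Psi_p-O(1)&&\text{for }|\xi_p-\xi|\le1,\text{ if $K$ is exotic}.\label{eq:r3}
\end{align}
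\end{lemma}
\begin{proof}
By Danskin's theorem, the one-sided derivatives of $C_{1+\theta}$ are the extreme values of $\partial_\theta I_{1+\theta}(P)$ over the maximizers $P$. These form a connected set. Optimality of $\theta$ therefore gives a maximizer $P_1$ with $k\,\partial_\theta I_{1+\theta}(P_1)=\xi^2/(2\theta^2)$.

Use the input $P_1^{\otimes k}$ and the score $h=J_\mu$, with $\mu=Q_\theta^{\otimes k}$. Its cumulant function satisfies $\Lambda(u)\ge ku(I_{1+u}(P_1)-C)$, with equality at $u=\theta$. The derivatives there agree, so $\Lambda'(\theta)=t_1$ and $\hat\xi(\theta)=\xi$. By \eqref{eq:root}, $\omega:=\sqrt{\Lambda''(\theta)}\asymp\xi/\theta=o(\sqrt k)$.

Regard $\Lambda'(u)$ as a function of $\hat\xi(u)$, for $0<u\le3\theta$. Its first derivative is $\hat\xi(u)/u\asymp\xi/\theta$. Its second derivative is $u^{-1}\bigl(1-\hat\xi(u)^2/(u^2\Lambda''(u))\bigr)=O(1)$. Lemma~\ref{lem:tail} now gives \eqref{eq:r3}, and also \eqref{eq:r2} for $p>\frac12$. For $\epsilon\le p\le\frac12$, use Lemma~\ref{lem:quantile}.

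For \eqref{eq:r1}, consider the tilted one-letter law $\tilde P$. By \eqref{eq:centre}, its output marginal is $Q_\theta$. The one-letter score $h_1=\imath-\ln(Q_\theta/Q)$ has $\tilde\E h_1=t_1/k\ge0$ and $\tilde\E h_1^2=o(1)$. By \eqref{eq:close}, $Q_\theta\to Q$. Hence $\lambda:=\tilde P\{\imath\ne0\}\to0$. Also $D(Q_\theta\Vert Q)\le\tilde\E\imath=O(\lambda)$. Pinsker's inequality then gives $\tilde\E h_1^2=O(\lambda)$, so $\omega^2=O(k\lambda)$.

Set $h=-\infty$ unless every output letter occurs at least $ck$ times. The excluded event has exponentially small probability and does not affect \eqref{eq:r2} or \eqref{eq:r3}. Given any output letter, $\imath=0$ has tilted probability at least $\frac12$. Given a retained word $b$, the tilted variance of $h$ is therefore at least $ck\lambda$, and so at least $c\omega^2$. Finally,
\[
 P\{h\ge t\}=e^{-kC+\theta t_1-\xi^2/2}\,\tilde\E\bigl[e^{-(1+\theta)h}\mathbf1\{h\ge t\}\mid b\bigr].
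\]
Anti-concentration and $\omega e^{\xi^2/2}\asymp\nu$ give \eqref{eq:r1}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:zero}}
In each of three exhaustive cases, we show that $e_\NS(n,m)\le\epsilon$ forces $g\le G_n+R_n+O(1)$. We also serve all target words at total cost $O(e^{g-G_n-R_n})$. It suffices to consider $g=G_n+O(\ln n)$.

\subsubsection*{Case 1: $V=0$, and either $\epsilon\ge\frac12$ or $W$ is not exotic}
A nonexotic channel with $V_{\max}=0$ has $v(P)=O(\Delta(P))$. By \eqref{eq:raw0}, it satisfies $q_p(J^\circ)\le O(1)$ for every fixed $p$. For $p\le\frac12$ this bound holds for all channels. Thus every target word has $q_{1-\epsilon}(J^\circ)\le O(1)$. Also $G_n=\Theta_T(n,\epsilon)+O(1)$.

There is a resource input of spread $e^{R_n}$ with $q_\epsilon(h)\ge G_n-O(1)$. If $R_n=0$, take a plain input. Otherwise use Lemma~\ref{lem:exotic}(b), with $\omega=(n\xi_\epsilon/(4\Gamma_T))^{1/3}$ for $\epsilon>\frac12$ and $\omega=n^{1/4}$ for $\epsilon=\frac12$. Achievability follows from \eqref{eq:cost}, with $M=1$ and $h'=J^\circ+G_n-c_0$.

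For the converse, use Proposition~\ref{prop:converse}(i) with the plain target input of dispersion zero. If $R_n=0$, every resource word has $q_p(J^\circ)\le O(1)$ for some fixed $p>\epsilon$. Otherwise take $\delta=e^{-R_n}$ and use \eqref{eq:renyicover}. By \eqref{eq:exoticTheta}, $\Theta_T(n,\epsilon+\delta)=G_n+O(1)$.

\subsubsection*{Case 2: $V>0$, or $\epsilon<\frac12$ with $W$ exotic and $T$ not exotic}
If $V>0$, put $\nu_0=\sqrt n$, $\ell=\ell_n$ and $\bar\Theta(p)=\sqrt{rnV}\xi_p$. Otherwise put $\nu_0=\ell=n^{1/3}$ and $\bar\Theta(p)=c_W(rn)^{1/3}\xi_p^{4/3}$. Then $R_n=\ln(\nu_0/\ell)$. On some fixed interval $[p_1,1-\epsilon]$, we have $\bar\Theta=\Theta_W(rn,\cdot)+O(1)$ and $\bar\Theta'\asymp\nu_0$.

\paragraph{The minimizer.}
Assume first that $T$ has $\vartheta<\infty$. Let $\eta^*$ minimize $\Theta_T(n,\eta)-\bar\Theta(\eta-\epsilon)$ on $[\epsilon+p_1,1)$. Compare with $\eta=1-1/\nu_0$, where $\Theta_T=o(\nu_0)$. Monotonicity and the estimates around \eqref{eq:exoticTheta} show that $\eta^*$ exists, that $\eta^*\to1$, and that $\xi:=\xi_{\eta^*}=O(\sqrt{\ln n})$. Values $\eta<\epsilon+p_1$ are worse by order $\nu_0$. Hence
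\[
 G_n=t_1-t_0+O(1),\qquad t_1=\Theta_T(n,\eta^*),\quad t_0=\bar\Theta(p^*),\quad p^*=\eta^*-\epsilon.
\]
Let $\theta$ attain $t_1$. Stationarity in $\eta$, with $\theta$ fixed, and the Mills ratio give
\begin{equation}\label{eq:nu}
 \nu:=\frac\xi{\theta\phi(\xi)}=\bar\Theta'(p^*)\asymp\nu_0,\qquad
 1-o(1)\le\theta\nu(1-\eta^*)\le1.
\end{equation}
For exotic $T$, we have $\theta\asymp(\xi^2/n)^{1/3}$, so $\xi^2\sim\frac13\ln n$. Together with \eqref{eq:exoticTheta}, this proves \eqref{eq:anomaly}. For nonexotic $T$ we get $G_n=-\bar\Theta(1-\epsilon)+O(\ln n)$. In both cases $\theta\asymp\theta_n$.

If $\vartheta=\infty$, then $\Theta_T=0$. We then put $\eta^*=1$, $t_1=0$, $\theta=1$ and $\nu=\nu_0$, and define $p^*,t_0$ as above.

\paragraph{Converse.}
By \eqref{eq:renyicover}, the law $\mu=Q_\theta^{\otimes n}$ satisfies $\Pr_x\{J_\mu+\zeta_j\le t_1+O(1)\}\ge\eta^*$ for $j\le\lceil1/\theta\rceil$. If $\vartheta=\infty$, this holds because $\imath\le0$. Apply Proposition~\ref{prop:converse} with $\delta=1/\nu$ and $t'=t_0-O(1)$.

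We need a target input with $\ell'\asymp\ell$ and $q_{p^*-\delta}(h+\zeta_j)\ge t'$. For exotic $W$, use Lemma~\ref{lem:exotic}(b). For $\ell=n^{\rho_W(V)}$, use Lemma~\ref{lem:pack}(b). For $\ell=\theta_n^{-1/2}$, use a plain input and $j=\lceil1/\theta\rceil$. If $\epsilon=\frac12$ and $\chi_W(V)=1$, use Lemma~\ref{lem:pack}(c) with $\lambda=\theta_n/2$; here $\lambda\sqrt n|\xi_{p^*-\delta}|=O(1)$ by \eqref{eq:nu}. Each choice gives $g\le t_1-t_0+\ln(\nu/\ell)+O(1)$.

\paragraph{Target estimates.}
There are $J$ and $\mu$ with $|\mu|=O(\ell/\nu)$ and $J_\mu\le\varphi_{t_0}(J)$, such that the following bounds hold for every target word. Here $w=\nu(p-p^*)$, and $B$ is any constant:
\begin{align}
 q_p(J)&\le t_0-c|w|+O(1)&&(0<p\le p^*),\label{eq:t1}\\
 q_p(J)&\le t_0+w+O(1+\sqrt\theta|w|)&&(|w|\le B/\theta,\ p\le1-\epsilon).\label{eq:t2}
\end{align}
By monotonicity, it suffices to prove them for $p\ge p_1$.

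For exotic $W$, take $J=J_\mu$ from \eqref{eq:renyicover}, at the order that attains $\Theta_W(m,p^*)$. That bound equals $t_0+O(1)$ at $p^*$ and has slope of order $\nu$ in $p$. Since $\theta\asymp1$, both claims follow.

For $V>0$, take $\mu=\mu_{t_0}$ and use \eqref{eq:cover2}. The Taylor remainder $O(w^2/\nu)$ is admissible in \eqref{eq:t2}, because $\theta^{3/2}\nu\ge c$. The error in \eqref{eq:cover2} is bounded unless $T$ is exotic, $\epsilon=\frac12$ and $\chi_W(V)=1$. It is then $O(1+\min\{\theta^{-1/2},(\theta\nu|\xi_p|)^{-1}\})$. By \eqref{eq:nu}, this is $O(1)$ for $w\le1/(2\theta)$, and it is $O(\sqrt\theta\,w)$ for larger $w$.

\paragraph{Achievability.}
If $\vartheta=\infty$, take a plain resource input, $M=1$ and $h'=\varphi_{t_0}(J)-t_0-c_0$. Then \eqref{eq:t1} and \eqref{eq:cost} give the result. Otherwise use Lemma~\ref{lem:renyipack}, with $M=\lceil\nu\rceil$ and
\[
 h'=t_1+\frac{\varphi_{t_0}(J)-t_0}{1+\theta}-c_0.
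\]
By \eqref{eq:r1}, condition \eqref{eq:load} holds with $D=O(e^{g+t_0-t_1})\mu$. This array has the required cost.

To check \eqref{eq:order}, put $\eta=\epsilon+p-\delta$ and now let $w=\nu(\eta-\eta^*)<1/\theta$. This changes the earlier $w$ by at most one. As a function of $w$, the quantity $\Psi=\Psi_\eta$ vanishes at zero and has derivative $\phi(\xi)/\phi(\xi_\eta)$. The function $\eta\mapsto\phi(\xi_\eta)$ is concave with derivative $-\xi_\eta$. For fixed $B$ and large $n$, we have $\xi_\eta\ge\xi-1$ on $w\ge-B/\theta$, by \eqref{eq:nu} and $\xi\to\infty$. Therefore
\[
 \Psi'(w)\ge1+\theta w\quad(w\ge0),\qquad
 \Psi'(w)\le\bigl(1+\tfrac12\min\{\theta|w|,B\}\bigr)^{-1}\quad(w\le0).
\]

For $w\le-B/\theta$, integration gives $|\Psi|\le2B^{-1}(1+\ln(1+B))|w|$. By \eqref{eq:t1}, $q_p(h')\le t_1-c|w|+O(1)-c_0$. Fix $B$ so large that \eqref{eq:r2} gives \eqref{eq:order} in this range.

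Now let $w\ge-B/\theta$. If $T$ is not exotic, then $w$ is bounded. Hence $q_\eta(h)\ge t_1-O(1)$ and $q_p(h')\le t_1+O(1)-c_0$. If $T$ is exotic, integration gives $\Psi\ge w+c\theta w^2$. Use \eqref{eq:r3}, together with monotonicity when $\xi_\eta>\xi+1$. For the target, use \eqref{eq:t2} and $\ell\ge c\theta^{-1/2}$. We obtain
\[
 q_\eta(h)\ge t_1+w+c\theta w^2-O(1),\qquad
 q_p(h')\le t_1+w+O(1+\sqrt\theta|w|)-c_0.
\]
Thus \eqref{eq:order} holds for large $c_0$.

\subsubsection*{Case 3: $\epsilon<\frac12$ and both channels are exotic}
Put $H(\eta)=c_T[\xi_\eta]_+^{4/3}-c_Wr^{1/3}[\xi_{\eta-\epsilon}]_+^{4/3}$ and $H^*=\min H$. The function $H$ vanishes on $(\epsilon,\frac12]$, is positive on $(\frac12,\frac12+\epsilon]$, and tends to infinity at $1$. By \eqref{eq:exoticTheta} and monotonicity, $G_n=n^{1/3}H^*+O(1)$.

\paragraph{Converse.}
If $H^*=0$, the median argument of Case~1 gives $g\le O(1)$. Otherwise take a minimizer $\eta>\frac12+\epsilon$ and $\delta=n^{-1/3}$. Use \eqref{eq:renyicover} for the resource at $\eta$. For the target, use Lemma~\ref{lem:exotic}(b) with the optimal $\omega\asymp n^{1/3}$ at $\eta-\epsilon-\delta$. Proposition~\ref{prop:converse}(i) gives $g\le G_n+O(1)$.

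\paragraph{Achievability.}
Let a target word have $v=v(P)$. Hoffman's bound gives $L\ge cmv^2$ in \eqref{eq:raw0}. If $mv^3$ exceeds a large constant, then $q_{1-\epsilon}(J^\circ)\le O(1)$. Such words are served as in Case~1, at cost $O(e^g)$. This suffices because $H^*\le0$.

For the other words, $\tau=n^{-1/3}\sqrt{mv}$ is bounded. For $\frac12\le\eta<1$, put
\[
 \sigma=\bigl(\xi_\eta/(4\Gamma_T)\bigr)^{1/3},\qquad\tau=\sigma\,\phi(\xi_{\eta-\epsilon})/\phi(\xi_\eta).
\]
This maps $\eta$ increasingly onto $\tau\in[0,\infty)$, with positive derivative in the interior. It thus assigns $(\sigma,\eta)$ to the word, with $\sigma\asymp\tau$. By \eqref{eq:stationary} and \eqref{eq:exoticTheta}, for every $\eta'$,
\[
 (\sigma\xi_{\eta'}-\Gamma_T\sigma^4)-(\tau\xi_{\eta'-\epsilon}-\Gamma_W\tau^4/r)\ge H(\eta).
\]

Use Lemma~\ref{lem:exotic}(b) with $\omega=\sigma n^{1/3}$ for the resource, and Lemma~\ref{lem:exotic}(c) for the target. Take $M=\lceil c_1(1+\omega)\rceil$, with $c_1$ large, and $h'=J_\mu+n^{1/3}H(\eta)-c_0$. The last display gives \eqref{eq:order} for $p_0\le p\le1-\epsilon-p_0$. Since $\sigma\asymp\tau$, one small $p_0$ makes both left sides of \eqref{eq:tails}, with $\tau'=\tau$, at least $d(\sigma,\tau)$ for all these words. Monotonicity then covers the other $p$.

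By \eqref{eq:cost}, the word is served by $O(e^{g-n^{1/3}H(\eta)})\mu$. The law $\mu$ depends only on the cell containing $\tau^2$, in a grid of spacing of order $n^{-1/6}$. The total cost is therefore $O(e^{g-G_n})$, provided $H$ has finitely many minimizers and grows at least quadratically in $\tau^2$ around each of them.

At $\tau=0$ we have $H\asymp\tau^4$, as required. Any other minimizer has $\eta>\frac12+\epsilon$. There
\[
 H'(\eta)=\tfrac43\bigl(c_Te^{\Omega(\eta)}-c_Wr^{1/3}e^{\Omega(\eta-\epsilon)}\bigr),\qquad
 \Omega(p)=\ln\frac{\xi_p^{1/3}}{\phi(\xi_p)}.
\]
The derivative $\Omega''(p)$ has the sign of $3\xi_p^4+4\xi_p^2-1$, which changes once on $p>\frac12$. If $H'=H''=0$ at $\eta$, then $\Omega'(\eta)=\Omega'(\eta-\epsilon)$. It follows that $\Omega''(\eta-\epsilon)<0<\Omega''(\eta)$, and hence $H'''(\eta)>0$. This is impossible at a minimum. So these minimizers are nondegenerate, and there are finitely many. This completes the proof.\qed

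\end{document}
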